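# An explicit diffeomorphism with a small, open and dense, hyperbolic ergodic component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayad constructed a volume preserving partially hyperbolic diffeomorphism of $\mathbb T^4$ with an open and dense ergodic component of arbitrarily small measure, on which both central Lyapunov exponents are negative. We show that a linear automorphism composed with a single shear has these properties. The proof uses only Birkhoff's theorem, the maximal ergodic theorem and the cone criterion. It also identifies the ergodic component exactly.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\mu$ be the normalized volume on $\mathbb T^4$. A diffeomorphism $f$ is *partially hyperbolic* if there are an invariant splitting $E^s\oplus E^c\oplus E^u$ and constants $\lambda_s<\lambda_c\le1\le\lambda_c'<\lambda_u$ such that $\|Df(w)\|/\|w\|$ is at most $\lambda_s$ on $E^s$, lies in $[\lambda_c,\lambda_c']$ on $E^c$, and is at least $\lambda_u$ on $E^u$. The following theorem answered a question raised in [DHP, BDP].

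**Theorem A** (Fayad [F]). *For every $\varepsilon>0$ there is a $C^\infty$ partially hyperbolic diffeomorphism $f$ of $\mathbb T^4$ such that:*

1. *$f$ preserves $\mu$;*
2. *$f$ has an open and dense ergodic component $\mathcal O$, at almost every point of which all Lyapunov exponents are nonzero and the central ones are negative;*
3. *$f$ has a closed invariant set $K$ with $\mu(K)\ge1-\varepsilon$, at almost every point of which there are one positive, one negative and two zero exponents.*

In [F], item 3 lists six exponents: two positive, two negative and two zero. That count fits $\mathbb T^6$ rather than $\mathbb T^4$, so we prove the six-dimensional version too.

### Previous work

Fayad's proof combines five substantial ingredients:

- the Shub–Wilkinson perturbation [SW];
- a Bochi–Mañé type perturbation from [DP], which makes both central exponents negative;
- a localized form of the $C^1$ density of stable accessibility [DW];
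- the Pugh–Shub ergodicity theorem [PS];
- a transitive Anosov–Katok map with a large invariant closed set [FK].

Later examples have nonzero exponents on an open dense set and *all* exponents zero on its complement, which has positive measure. They are due to Hu, Pesin and Talitskaya [HPT] in dimension five, to Chen [Ch] in dimension four (with countably many hyperbolic ergodic components), and to Chen, Hu, Pesin and Zhang [CHPZ] on $\mathbb T^2$. These maps are not partially hyperbolic. The product of the last one with a strongly hyperbolic automorphism is partially hyperbolic, but its central exponents have opposite signs. I know of no earlier proof of Theorem A other than Fayad's.

### What is new

Write points of $\mathbb T^4$ as $z=(x,y)$, with $x=(x_1,x_2)$ and $y=(y_1,y_2)$. We call $y$ the *height* of $z$. Our map is

$$
f(x,y_1,y_2)=\Big(A(x+\tau e_s),\;y_2,\;y_1+\frac{\tau}{k}\Big),
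\qquad \tau=\rho(y_2)\,\varphi(ky_1-x_1). \tag{1}
$$

Here $A$ is a hyperbolic automorphism of $\mathbb T^2$ with eigenvalues $\lambda^{\pm1}$ and stable eigenvector $e_s$, $k$ is a positive integer, and $\rho,\varphi$ are smooth functions on $\mathbb T$.

**Theorem B.** *Let $C\subset\mathbb T$ be closed and nowhere dense. Put $K=\mathbb T^2\times C\times C$ and $\mathcal O=\mathbb T^4\setminus K$. For suitable $\rho,\varphi,k,A$, formula (1) defines a $C^\infty$ volume preserving partially hyperbolic diffeomorphism with two-dimensional center, such that:*

- *$K$ is invariant, and the exponents at every point of $K$ are $\log\lambda,\,0,\,0,\,-\log\lambda$;*
- *$f|_{\mathcal O}$ is ergodic, and almost every point of $\mathcal O$ has one positive exponent and three negative ones, including both central exponents.*

Theorem A follows by taking for $C$ a Cantor set of measure at least $1-\varepsilon/2$. For the six-dimensional version, take $f\times A$ with the sets $\mathcal O\times\mathbb T^2$ and $K\times\mathbb T^2$. The new factor adds one stable and one unstable direction, and the product of an ergodic map with a mixing map is ergodic.

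The proof uses none of the five results above. It needs no Pesin theory, stable manifold theorem or absolute continuity theorem. Theorem B also shows that $\mathcal O$ and $K$ partition the torus, which Theorem A does not assert. Fayad's construction can be carried out $C^1$-close to a product map. That is not part of Theorem A, and I do not claim it for (1).

### Idea and credits

The function $\varphi$ has two jobs. It has slope $-1/2$ on most of the circle, so $f$ tends to contract $y_1$. Since $f$ exchanges $y_1$ and $y_2$, both are contracted on average (§3). It is also constant on five short arcs. There the height moves by explicit maps, which lets us steer orbits (§5).

Without the factor $\rho(y_2)$, the shear in (1) has the form used by Shub and Wilkinson [SW]; see [GT, §2.1]. High powers of an automorphism are combined with shears in [BC, CS]. We deduce ergodicity by Hopf's argument from a contracted disc of uniform size, following the strategy of Burns, Dolgopyat and Pesin [BDP], which draws on [ABV]. Everything we need from these ideas is proved below.

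### Facts used

The first two facts concern an invertible probability preserving map $T$ and a function $\psi\in L^1$; see [W].

*Birkhoff's theorem.* The forward and backward averages of $\psi$ both converge almost everywhere to the conditional expectation of $\psi$ on the invariant sets.

*Maximal ergodic theorem.* The integral of $\psi$ over the set $\{\sup_{n\ge1}\sum_{j=0}^{n-1}\psi\circ T^j>0\}$ is nonnegative.

*Cone criterion* (see [CP, §2.2] and [BG]). Let $V=X\oplus Y$ be a Euclidean space and $\mathcal C=\{\xi+\eta:\xi\in X,\ \eta\in Y,\ \|\eta\|\le\|\xi\|\}$. Consider a continuous $GL(V)$-valued cocycle over a homeomorphism of a compact metric space. Suppose that each of its matrices maps $\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$. Then there is a continuous invariant splitting $V=X_z\oplus Y_z$ with $\dim X_z=\dim X$, $X_z\subset\mathcal C$ and $Y_z\cap\mathcal C=\{0\}$.

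## 2. The map and its derivative

The parameters are chosen in the order $\rho,\varphi,k,A$.

**The function $\rho$.** Let $\rho:\mathbb T\to[0,1]$ be a smooth function whose zero set is $C$. Define a function $q$ and a number $\gamma>0$ by

$$
q(z)=1-\tfrac12\min\{\rho(y_1),\rho(y_2)\},\qquad \int\log q\,d\mu=-4\gamma .
$$

**The function $\varphi$.** Fix $\delta\in(0,\frac14)$ with $4\delta\log(2+2/\delta)<\gamma$, and put $\Omega=\{0,\pm\frac1{10},\pm\frac{\sqrt2}{10}\}$. Choose a smooth $\varphi:\mathbb T\to\mathbb R$ such that:

- $-\frac12\le\varphi'\le\frac1\delta$ everywhere, and $\varphi'=-\frac12$ outside an arc of length $2\delta$;
- for each $\omega\in\Omega$ there is an arc $J_\omega$ of positive length on which $\varphi\equiv\omega$.

To construct it, start with the function $-t/2$ on $|t|\le(1-\delta)/2$. On the remaining arc, climb back with slope $(1-\delta)/\delta$, pausing for a length $\delta/10$ at each of the five values in $\Omega$. Then convolve with a narrow bump function of integral one.

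**The integer $k$ and the matrix $A$.** Let $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}^N$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Let $e_u,e_s$ be the corresponding eigenvectors with first coordinate $1$. They do not depend on $N$. We always assume $\lambda\ge k^2$. In §§2–3 we take $k$ large, and the estimates hold for all such $N$. In §§4–5, with $k$ fixed, we take $N$ large.

Put $\theta(z)=ky_1-x_1$. Then $f=L\circ h$, where

$$
L(x,y_1,y_2)=(Ax,y_2,y_1),\qquad h(z)=z+\tau(z)v,\qquad v=(e_s,1/k,0).
$$

Both $\theta$ and $y_2$ are constant in the direction $v$, and hence so is $\tau$. Thus $h$ has inverse $z\mapsto z-\tau(z)v$ and Jacobian $1+d\tau(v)=1$. So $f$ is a $C^\infty$ diffeomorphism preserving $\mu$.

Since $\rho\ge0$, both $\rho$ and $\rho'$ vanish on $C$. Therefore $f=L$ and $Df=L$ at every point of $K$, and $L(K)=K$. This proves the assertions of Theorem B about $K$.

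Write $w=(u,s,c_1,c_2)$ for the vector $(ue_u+se_s,c_1,c_2)\in\mathbb R^4$, and use the Euclidean norm in these coordinates. We regard $e_u$ as a vector of $\mathbb R^4$. Put

$$
E=\{u=0\},\qquad E(r)=\{w\in E:\|w\|\le r\},\qquad a(z)=1+\rho(y_2)\varphi'(\theta(z)).
$$

Note that $\frac12\le a\le1+\frac1\delta$. Differentiating (1) gives

$$
Df(w)=\Big(\lambda u,\ \frac{s+d\tau(w)}{\lambda},\ c_2,\ c_1+\frac{d\tau(w)}k\Big),
$$

where $d\tau(w)=(a-1)(kc_1-u-s)+\rho'(y_2)\varphi(\theta)c_2$. Since $\lambda\ge k^2$, we obtain the basic estimate

$$
Df_z(w)=\big(\lambda u,\ 0,\ c_2,\ a(z)c_1\big)+R_z(w),\qquad R_z(w)\in E,\quad \|R_z\|=O(1/k). \tag{2}
$$

Implied constants depend only on $\rho$ and $\varphi$.

Put $B=2+1/\delta$, and take $k$ so large that $\|R_z\|\le1$. Lift $f$ to $\mathbb R^4$ by formula (1). Integrating (2) along a segment gives, for all $z$ and all $w=(u,s,c_1,c_2)$,

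$$
f(z+w)-f(z)-\lambda u\,e_u\in E(B\|w\|). \tag{3}
$$

In particular, $f$ permutes the hyperplanes parallel to $E$ and is $B$-Lipschitz on each of them.

**Lemma 1.** *For large $k$, the map $f$ is partially hyperbolic, with $\dim E^c=2$ and $E^s\oplus E^c=E$.*

*Proof.* Write $c=(c_1,c_2)$. By (2), $Df$ maps the cone $\{\|(s,c)\|\le|u|\}$ strictly into itself. The cone criterion gives an invariant line field $E^u$ in this cone, which is expanded by a factor at least $\lambda/\sqrt2$.

Now restrict $Df$ to the invariant space $E$. For $w\in E$, the $s$-component of $Df(w)$ is $O(1/k)\|w\|$. If $w$ lies in the cone $\{|s|\le\|c\|\}$, the $c$-component of $Df(w)$ has norm at least $\|c\|/2-O(1/k)\|w\|\ge\|w\|/4$. So this cone is also mapped strictly into itself. We get an invariant splitting $E=E^c\oplus E^s$, with $E^c$ a plane inside the cone and $E^s$ a line outside it.

On $E^c$ we have $\frac14\|w\|\le\|Df(w)\|\le B\|w\|$. For nonzero $w\in E^s$, the vector $Df(w)$ lies outside the cone, so its norm is at most $\sqrt2$ times the size of its $s$-component. Hence $\|Df(w)\|=O(1/k)\|w\|$. The three rates are separated for large $k$, in our metric and in any other fixed one. ∎

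## 3. A contracted disc

**Lemma 2.** *For large $k$ there is $r>0$, independent of $N$, with the following property. There is a set $G\subset\mathcal O$ of positive measure such that*

$$
\|Df^{2n}_{z+w}|_E\|\le e^{-\gamma n}\qquad\text{for all } z\in G,\ w\in E(r),\ n\ge0. \tag{4}
$$

*Proof.* Put $\alpha(z)=\max\{a(z),a(fz)\}$. Applying (2) twice to $w\in E$ gives

$$
Df^2_z(w)=\big(0,\ 0,\ a(z)c_1,\ a(fz)c_2\big)+O(1/k)\|w\|.
$$

Since $\alpha\ge\frac12$, we can fix $k$ so large that $\|Df^2_z|_E\|\le e^\gamma\alpha(z)$ for all $z$. The function $\log a$ is uniformly continuous and does not depend on $N$, and $f$ is $B$-Lipschitz along $E$. So there is $r>0$, independent of $N$, such that

$$
\|Df^2_{z+w}|_E\|\le e^{2\gamma}\alpha(z)\qquad\text{for all } z\in\mathbb T^4,\ w\in E(r). \tag{5}
$$

Next we estimate $\int\log\alpha\,d\mu$. The map $\theta:\mathbb T^4\to\mathbb T$ sends $\mu$ to Lebesgue measure, and $f$ preserves $\mu$. So, outside a set of measure at most $4\delta$, we have $\varphi'(\theta(z))=\varphi'(\theta(fz))=-\frac12$. For such $z$, let $(y_1',y_2')$ be the height of $fz$. Since $y_1'=y_2$,

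$$
a(z)=1-\tfrac12\rho(y_1'),\qquad a(fz)=1-\tfrac12\rho(y_2'),
$$

and therefore $\alpha(z)=q(fz)$. On the exceptional set, $\alpha(z)/q(fz)\le2+2/\delta$. Hence

$$
\int\log\alpha\,d\mu\le-4\gamma+4\delta\log(2+2/\delta)<-3\gamma .
$$

Define

$$
G=\Big\{z:\ \prod_{j=0}^{n-1}\alpha(f^{2j}z)\le e^{-3\gamma n}\ \text{ for all } n\ge1\Big\}.
$$

The function $\log\alpha+3\gamma$ has negative integral over $\mathbb T^4$. By the maximal ergodic theorem for $f^2$, its integral over the complement of $G$ is nonnegative. Thus $\mu(G)>0$. Also $G\subset\mathcal O$, because $\alpha=1$ on $K$.

Fix $z\in G$. We prove (4) by induction on $n$. If it holds for all $j<n$, then for these $j$ the map $f^{2j}$ sends the convex disc $z+E(r)$ into $f^{2j}z+E(r)$. By (5) and the chain rule, the norm in (4) is at most $e^{2\gamma n}\prod_{j<n}\alpha(f^{2j}z)\le e^{-\gamma n}$. ∎

From now on $k$ and $r$ are fixed.

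## 4. The unstable flow

Because $f$ multiplies the coordinate $u$ by exactly $\lambda$, its unstable curves are the orbits of an analogue of the horocycle flow. We construct this flow directly.

**Lemma 3.** *If $\lambda\ge2B$, there is a continuous flow $\Phi_t$ on $\mathbb R^4$, descending to $\mathbb T^4$, such that:*

- (a) $f\circ\Phi_t=\Phi_{\lambda t}\circ f$;
- (b) $\Phi_t(z)-z-te_u\in E(2B|t|/\lambda)$;
- (c) *$\Phi_t$ maps each hyperplane $z+E$ onto $z+te_u+E$, preserving three-dimensional Lebesgue measure;*
- (d) *on $\mathbb T^4$, the flow preserves $K$ and $\mathcal O$.*

*Proof.* Consider the smooth volume preserving flows

$$
\Phi^n_t(z)=f^n\big(f^{-n}z+\lambda^{-n}te_u\big),\qquad n\ge0 .
$$

They commute with integer translations. By (3),

$$
f\big(f^{-n-1}z+\lambda^{-n-1}te_u\big)\in f^{-n}z+\lambda^{-n}te_u+E\big(B\lambda^{-n-1}|t|\big).
$$

Applying $f^n$, which is $B^n$-Lipschitz along $E$, we get

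$$
\Phi^{n+1}_t(z)-\Phi^n_t(z)\in E\big((B/\lambda)^{n+1}|t|\big).
$$

So $\Phi^n_t(z)$ converges, uniformly in $z$ and in bounded $t$, and the limit is a continuous flow $\Phi_t$. Summing over $n$ gives (b). The identity $f\circ\Phi^n_t=\Phi^{n+1}_{\lambda t}\circ f$ gives (a).

Each $\Phi^n_t$ preserves volume and adds $t$ to the coordinate $u$. Its restriction to a hyperplane $z+E$ therefore has Jacobian $1$. Thus $\int_{z+E}g\circ\Phi_t^n=\int_{z+te_u+E}g$ for every compactly supported continuous $g$. Uniform convergence lets us pass to the limit, which gives (c).

Finally, $f$ and the translations along $e_u$ preserve $K$, so each $\Phi^n_t$ does. As $K$ is closed, $\Phi_tK\subset K$ for all $t\in\mathbb R$. This gives (d). ∎

## 5. Steering orbits

**Lemma 4.** *For large $N$ the following holds. For every $p\in\mathcal O$ there is $t\in\mathbb R$ such that the heights of the points $f^n(\Phi_tp)$, $n\ge0$, are dense in $\mathbb T^2$.*

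*Proof.* When $\theta(z)\in J_\omega$, the height of $fz$ is the image of the height of $z$ under

$$
S_\omega(y_1,y_2)=\big(y_2,\ y_1+\omega\rho(y_2)/k\big).
$$

*Step 1: for every sequence $(\omega_n)_{n\ge0}$ in $\Omega$, there is $t$ such that $\theta(f^n\Phi_tp)\in J_{\omega_n}$ for all $n$.*

Regard $\theta$ as a linear function on $\mathbb R^4$, so that $\theta(e_u)=-1$. For large $N$, Lemma 3(b) gives

$$
|\theta(\Phi_tz)-\theta(z)+t|\le|t|/2\qquad\text{for all } z,t. \tag{6}
$$

So $\theta(\Phi_tz)$ takes every value modulo $1$ as $t$ ranges over $[-1,1]$. We can therefore choose successively $t_n\in[-1,1]$ and points

$$
p_0=\Phi_{t_0}p,\qquad p_n=\Phi_{t_n}(fp_{n-1})
$$

such that $\theta(p_n)$ is the midpoint of $J_{\omega_n}$. Put $t=\sum_{j\ge0}\lambda^{-j}t_j$. By Lemma 3(a),

$$
f^n\Phi_tp=\Phi_{\sigma_n}p_n,\qquad\text{where}\quad \sigma_n=\sum_{j>n}\lambda^{n-j}t_j,\quad |\sigma_n|\le\frac1{\lambda-1}.
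$$

By (6), $\theta(f^n\Phi_tp)$ is within $\frac3{2(\lambda-1)}$ of the midpoint of $J_{\omega_n}$. So it suffices that all five arcs have length greater than $3/(\lambda-1)$, which holds for large $N$.

*Step 2: choice of the sequence.*

The map $S_0$ exchanges the two coordinates, and $S_\omega^{-1}=S_0S_{-\omega}S_0$. So the finite compositions of the maps $S_\omega$ form a countable group $\Gamma$. Any element of $\Gamma$ can be turned into any other by composing on the left with finitely many $S_\omega$. Hence we can choose $(\omega_n)$ so that the products $S_{\omega_n}\cdots S_{\omega_0}$ run through all of $\Gamma$.

Take $t$ from Step 1, and let $y$ be the height of $\Phi_tp$. The heights of the points $f^n\Phi_tp$ then form the whole orbit $\Gamma y$. By Lemma 3(d), $y\notin C\times C$.

*Step 3: the orbit $\Gamma y$ is dense.*

Let $H$ be its closure, which is $\Gamma$-invariant. The map $S_0S_\omega$ rotates each circle $\mathbb T\times\{b\}$ by $\omega\rho(b)/k$. If $b\notin C$, this angle is irrational for at least one of $\omega=\frac1{10}$ and $\omega=\frac{\sqrt2}{10}$. Thus $H$ contains every circle $\mathbb T\times\{b\}$ with $b\notin C$ that it meets.

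One of the points $y$ and $S_0y$ lies on such a circle. So $H$ contains that circle, and also its image $\{b\}\times\mathbb T$ under $S_0$. This image meets every horizontal circle. Hence $H\supset\mathbb T\times(\mathbb T\setminus C)$, and so $H=\mathbb T^2$. ∎

**Lemma 5.** *For large $N$, every disc $\Delta=z+E(r)$ in $\mathbb T^4$ satisfies*

$$
\mathcal O\subset\bigcup_{n\ge0}\ \bigcup_{t\in\mathbb R}f^{-n}\Phi_t(\Delta).
$$

*Proof.* Every line in the direction $e_u$ is dense in $\mathbb T^2$. So the open sets $\{se_s-te_u:|s|<r/3,\ |t|<\ell\}$ increase to $\mathbb T^2$ as $\ell\to\infty$. By compactness, one of them equals $\mathbb T^2$. This $\ell$ depends only on $r$, so we may take $N$ with $2B\ell/\lambda\le r/3$.

Let $p\in\mathcal O$. By Lemma 4, some point $p'=f^n\Phi_{t'}p$ has height within $r/3$ of the height of $z$. By the choice of $\ell$, there is $t$ with $|t|<\ell$ and $p'+te_u\in z+E(2r/3)$. Lemma 3(b) then gives $\Phi_tp'\in\Delta$. Since $\Phi_tp'=\Phi_{t+\lambda^nt'}(f^np)$, the lemma follows. ∎

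## 6. End of the proof of Theorem B

Fix $N$ large enough for Lemmas 3–5. It remains to prove the assertions about $\mathcal O$.

**Ergodicity.** Let $g$ be a continuous function on $\mathbb T^4$, and put

$$
g^\pm(z)=\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}g(f^{\pm j}z).
$$

These Borel functions are $f$-invariant, and $g^+=g^-$ almost everywhere by Birkhoff's theorem. The function $g^-$ is constant on every orbit of $\Phi$. Indeed, $f^{-n}\Phi_tz=\Phi_{\lambda^{-n}t}f^{-n}z$, and the distance from this point to $f^{-n}z$ tends to $0$ by Lemma 3(b).

Lift $g^\pm$ and $G$ to $\mathbb R^4$. Since $\mu(G)>0$, Fubini's theorem gives $z\in G$ such that $g^+=g^-$ almost everywhere on the hyperplane $z+E$. Let $\Delta=z+E(r)$. By (3) and (4), the diameter of $f^n\Delta$ tends to $0$, so $g^+$ is constant on $\Delta$. Hence $g^-=g^+(z)$ on $\Delta\setminus Z$, where $Z\subset\Delta$ is a Borel set of three-dimensional measure zero.

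The set $\bigcup_t\Phi_t(Z)$ is Borel, since $(t,p)\mapsto\Phi_tp$ is a homeomorphism from $\mathbb R\times(z+E)$ to $\mathbb R^4$. By Lemma 3(c), it meets each hyperplane parallel to $E$ in a null set. So it is null, and so are its projection to $\mathbb T^4$ and the preimages of that projection under all $f^n$. By Lemma 5, $g^-=g^+(z)$ at every point of $\mathcal O$ outside these null sets.

Thus the conditional expectation of every continuous function on the invariant sets is almost everywhere constant on $\mathcal O$. Continuous functions are dense in $L^1$, so $f|_{\mathcal O}$ is ergodic.

**Exponents.** The set of points $z$ with

$$
\limsup_{n\to\infty}\frac1n\log\|Df^n_z|_E\|\le-\frac\gamma2
$$

is invariant and contains $G$ by (4). By ergodicity it has full measure in $\mathcal O$. Since $E=E^s\oplus E^c$, the stable exponent and both central exponents are negative almost everywhere on $\mathcal O$. The exponent along $E^u$ is positive by Lemma 1. This proves Theorem B, and with it Theorem A. ∎

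## References

- [ABV] J. F. Alves, C. Bonatti, M. Viana, *SRB measures for partially hyperbolic systems whose central direction is mostly expanding*, Invent. Math. 140 (2000).
- [BC] P. Berger, P. D. Carrasco, *Non-uniformly hyperbolic diffeomorphisms derived from the standard map*, Comm. Math. Phys. 329 (2014).
- [BG] J. Bochi, N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009).
- [BDP] K. Burns, D. Dolgopyat, Ya. Pesin, *Partial hyperbolicity, Lyapunov exponents and stable ergodicity*, J. Stat. Phys. 108 (2002).
- [CS] P. D. Carrasco, R. Saghin, *Extended flexibility of Lyapunov exponents for Anosov diffeomorphisms*, arXiv:2101.07089.
- [Ch] J. Chen, *On essential coexistence of zero and nonzero Lyapunov exponents*, Discrete Contin. Dyn. Syst. 32 (2012).
- [CHPZ] J. Chen, H. Hu, Ya. Pesin, K. Zhang, *The essential coexistence phenomenon in Hamiltonian dynamics*, arXiv:1901.07713.
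- [CP] S. Crovisier, R. Potrie, *Introduction to partially hyperbolic dynamics*, lecture notes, ICTP, Trieste, 2015.
- [DHP] D. Dolgopyat, H. Hu, Ya. Pesin, *An example of a smooth hyperbolic measure with countably many ergodic components*, Proc. Sympos. Pure Math. 69 (2001).
- [DP] D. Dolgopyat, Ya. Pesin, *Every compact manifold carries a completely hyperbolic diffeomorphism*, Ergodic Theory Dynam. Systems 22 (2002).
- [DW] D. Dolgopyat, A. Wilkinson, *Stable accessibility is $C^1$ dense*, Astérisque 287 (2003).
- [F] B. Fayad, *Non uniform hyperbolicity and elliptic dynamics*, arXiv:math/0404163.
- [FK] B. Fayad, A. Katok, *Constructions in elliptic dynamics*, Ergodic Theory Dynam. Systems 24 (2004).
- [GT] A. Gogolev, A. Tahzibi, *Center Lyapunov exponents in partially hyperbolic dynamics*, arXiv:1310.1985.
- [HPT] H. Hu, Ya. Pesin, A. Talitskaya, *A volume preserving diffeomorphism with essential coexistence of zero and nonzero Lyapunov exponents*, Comm. Math. Phys. 319 (2013), 331–378.
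- [PS] C. Pugh, M. Shub, *Stable ergodicity and julienne quasi-conformality*, J. Eur. Math. Soc. 2 (2000).
- [SW] M. Shub, A. Wilkinson, *Pathological foliations and removable zero exponents*, Invent. Math. 139 (2000).
- [W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
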